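\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cL}{\mathcal L}

\title[Joint torsion from the linear term of a determinant]{Joint torsion of Toeplitz operators\\ from the linear term of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main theorems of J.~Migler's paper \emph{Functional calculus and joint torsion of pairs of almost commuting operators}. The integral formula and the tame symbol formulas for the joint torsion of Toeplitz operators follow from one commutator identity, the expansion $\det(1+K)=1+\tr K+O(\|K\|_1^2)$, and the sign of a transposition. The Helton--Howe--Pincus formula is not needed. The holomorphic and smooth cases of the functional calculus theorem follow from one resolvent estimate.
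\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems}
Let $\cL^p$ be the Schatten class, and write $X\equiv Y$ if $X-Y\in\cL^1$. On $L^2(S^1)$ we identify a bounded function with its multiplication operator. Let $P$ be the projection onto $H^2$, let $Q=1-P$, and let $T_f=Pf|_{H^2}$. We write $\tau(f,g)$ for the joint torsion $\tau(T_f,T_g)$, defined in Section~\ref{s:def}.

\begin{theorem}[{\cite[Theorem 5.15]{M}}]\label{A}
Let $f,g\in C^\infty(S^1)$ be nowhere zero, and let $w=e^{i\alpha}$. With logarithms continuous in $\theta\in[\alpha,\alpha+2\pi]$, where $z=e^{i\theta}$,
\[
\tau(f,g)=\exp\frac1{2\pi i}\Big(\int\log f\,d\log g-\log g(w)\int d\log f\Big).
\]
\end{theorem}

Let $\mathcal M$ be the multiplicative group generated by the units of $H^\infty$ and the functions $z-a$ with $|a|<1$. It contains the rational functions with no zeros or poles on $S^1$. It also contains every $f\in H^\infty$ that is bounded away from zero near $S^1$: divide out its finitely many zeros. In particular, it contains every $f\in H^\infty\cap C(S^1)$ with no zeros on $S^1$. For $f,g\in\mathcal M$, the product of tame symbols is
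\[
c(f,g)=\prod_{|a|<1}(-1)^{\ord_af\,\ord_ag}\,\frac{f^{\ord_ag}}{g^{\ord_af}}(a).
\]

\begin{theorem}[{contains \cite[Theorems 5.9 and 5.13]{M}}]\label{B}
\leavevmode
\begin{enumerate}
\item[(a)] If $f,g\in\mathcal M$, then $\tau(f,g)=c(f,g)$.
\item[(b)] Let $f,g\in C^\infty(S^1)$ be nowhere zero. Write $f=f_0f_1f_2$ and $g=g_0g_1g_2$, where $f_0,g_0$ are rational and unimodular on $S^1$, and $f_1,g_1,\bar f_2,\bar g_2$ are smooth units of $H^\infty$. Then
\[
\tau(f,g)=c(f_0f_1,g_0g_1)\cdot
\frac{\overline{c(\bar g_0,\bar f_2)}}{\overline{c(\bar f_0,\bar g_2)}}\cdot
\frac{\tau(f_1,g_2)}{\tau(g_1,f_2)}.
\]
Here $\tau(f_1,g_2)=\exp\frac1{2\pi i}\int\log f_1\,d\log g_2$, and similarly for $\tau(g_1,f_2)$.
\end{enumerate}
\end{theorem}

Below, a function is smooth on a subset of $\mathbb R$ if it is the restriction of a function in $C^\infty(\mathbb R)$.

\begin{theorem}[{\cite[Theorems 4.11 and 5.14]{M}}]\label{C}
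Let $P$ be any orthogonal projection on a Hilbert space $H$, and let $0<p<\infty$. Let $\phi$ be a bounded operator with $[P,\phi]\in\cL^{2p}$, and put $T_\phi=P\phi|_{PH}$ and $\Sigma=\sigma(\phi)\cup\sigma(T_\phi)$. Then $T_{f(\phi)}-f(T_\phi)\in\cL^p$ if either
\begin{enumerate}
\item[(a)] $f$ is holomorphic near $\Sigma$, or
\item[(b)] $\phi$ is self-adjoint and $f$ is smooth on $\Sigma$.
\end{enumerate}
On the circle, let $\phi\in L^\infty\cap W^{1/2,2}$. Then $T_{f\circ\phi}-f(T_\phi)\in\cL^1$ if $f$ is holomorphic near $\sigma(T_\phi)$, or if $\phi$ is real and $f$ is smooth on its essential range.
\end{theorem}

In the holomorphic case, \cite[Theorem 5.14]{M} prints $\phi(S^1)$ for $\sigma(T_\phi)$. We follow the introduction and the proof in \cite{M}, since otherwise $f(T_\phi)$ need not be defined (take $\phi=z$ and $f(\lambda)=1/\lambda$).

\subsection{Earlier proofs}
Theorem~\ref{A} is due to Helton and Howe \cite{HH} and to Carey and Pincus \cite{CP}. The simplest proofs I know are those of Migler \cite{M} and of Ha and Kasatkin \cite[\S5.1]{HK}. Both split logarithms into analytic and anti-analytic parts $u_\pm$ and evaluate four kinds of pairs:
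\[
(z,z),\qquad(z,e^{u_+}),\qquad(z,e^{u_-}),\qquad(e^u,e^v).
\]
Both cite a theorem for the last and hardest pair. Migler combines Theorem~\ref{C}, the Helton--Howe--Pincus formula $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}$, and the Berger--Shaw formula. Ha and Kasatkin use the invertibility of Toeplitz operators with winding number zero, and quote the value of the determinant from \cite{HH}.

The tame symbol formula is due to Carey and Pincus \cite{CP}, and its extension in Theorem~\ref{B}(b) to Migler. Park \cite{Pa} gave an elementary proof of Theorem~\ref{B}(a) for symbols meromorphic near the closed disc, by solving explicit eigenvalue problems.

Migler proves Theorem~\ref{C}(a) with resolvents. He proves (b) by a separate chain of estimates for powers, entire functions and exponentials \cite[4.8--4.10]{M}. Results of this kind for $p=1$ are older, and some allow less smooth $f$; see Widom \cite{W}, Peller \cite{Pe}, and the account in \cite[\S12]{So}.

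\subsection{What is new}
The formulas are known, and the contribution is the proof. Its main step is
\begin{equation}\label{exp}
\tau(e^u,g)=\exp\frac1{2\pi i}\int u\,\frac{dg}g
\end{equation}
for smooth $u$ and smooth nowhere zero $g$ of \emph{any} winding number. Since $\tau(e^u,g)=\tau(e^{u/N},g)^N$, only the linear term of a determinant matters, and Lemma~\ref{key} displays that term.

This one computation replaces three of the four cases above, including the case previously cited. It needs no splitting of $u$, no invertibility theorem, no Helton--Howe--Pincus formula and no functional calculus. Together with Lemma~\ref{key}, it also replaces Park's eigenvalue problems by two Cauchy integrals.

For Theorem~\ref{C} the gain is smaller. For $p\ge1$ our proof of (a) is essentially Migler's. We show that its estimate already implies (b), so the second chain of estimates can be dropped. A short addition covers $p<1$, where the triangle inequality used in \cite{M} is unavailable.

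Several ingredients are standard. Lemma~\ref{formal} goes back to Brown \cite{B}. Lemma~\ref{trace} is a form of Tate's description of the residue as a trace \cite{T}, and takes the place of the Berger--Shaw formula. Letting symbols act on all of $L^2$ is the viewpoint of loop group theory \cite{PS}. The transposition in \eqref{zz} also appears in \cite{HK}, and the reduction to generators in Theorem~\ref{B} follows \cite{Pa,M}. All of these are proved below.

We use only textbook facts about the Fredholm determinant \cite[Chapter 3]{Si}. It is multiplicative, invariant under similarity, conjugated by taking adjoints, and unchanged by adding an identity summand. Moreover,
\begin{equation}\label{det}
\det(1+K)=1+\tr K+O(\|K\|_1^2)\qquad\text{as }\|K\|_1\to0,
\end{equation}
and $\det(1+K)=1+\tr K$ whenever $K$ has rank at most one.

\section{The invariant}\label{s:def}

For invertible $X,Y$ with $XY\equiv YX$, put $d(X,Y)=\det(XYX^{-1}Y^{-1})$.

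A \emph{completion} of a Fredholm operator $A$ on $H$ is an invertible operator $\tilde A$ on some $H\oplus H'$ such that $\tilde A\equiv A\oplus A'$ for some $A'$. Completions exist because $A\oplus A^*$ has index zero. Given Fredholm operators $A,B$ with $AB\equiv BA$, take completions $\tilde A$ on $H\oplus H'$ and $\tilde B$ on $H\oplus H''$. Extend both by the identity to $H\oplus H'\oplus H''$, and set
\[
\tau(A,B)=d(\tilde A,\tilde B).
\]
This is Brown's determinant invariant. It equals the homological joint torsion of Carey and Pincus \cite{M0}, and that equality is how $\tau(A,B)$ is defined for almost commuting pairs in \cite[\S2]{M}. We use only the displayed definition.

\begin{lemma}\label{formal}
The number $\tau(A,B)$ is independent of the completions and depends only on $A$ and $B$ modulo $\cL^1$. It is multiplicative in each variable, and
\[
\tau(B,A)=\tau(A,B)^{-1},\qquad \tau(B^*,A^*)=\overline{\tau(A,B)}.
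\]
\end{lemma}

\begin{proof}
Clearly $d(Y,X)=d(X,Y)^{-1}$. The identity
\[
X(YZ)X^{-1}(YZ)^{-1}=(XYX^{-1}Y^{-1})\cdot Y(XZX^{-1}Z^{-1})Y^{-1}
\]
then shows that $d$ is bimultiplicative. Taking adjoints gives $\overline{d(X,Y)}=d(Y^{*-1},X^{*-1})=d(Y^*,X^*)$. If $Y\equiv1$, then $d(X,Y)=\det(XYX^{-1})\det Y^{-1}=1$. So $d$ depends only on classes modulo $\cL^1$.

Let $\tilde A_1,\tilde A_2$ be completions of $A$. After adding identity summands, they act on the same space $H\oplus H'$. Then $\tilde A_1\tilde A_2^{-1}\equiv1\oplus C$, where $C$ has index zero and so may be taken invertible. Since $1\oplus C\oplus1$ commutes with $\tilde B$, we get $d(\tilde A_1,\tilde B)=d(\tilde A_2,\tilde B)$. The same argument applies to $B$. The other claims pass from $d$ to $\tau$, because products and adjoints of completions are completions of the products and adjoints.
\end{proof}

\section{The integral formula}

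\begin{lemma}\label{trace}
If $g\in C^\infty(S^1)$ and $h\in L^\infty(S^1)$, then $[P,g]\in\cL^1$ and
\[
\tr\big(h[P,g]\big)=\frac1{2\pi i}\int h\,dg.
\]
\end{lemma}

\begin{proof}
We have $[P,z^k]=\Pi_kz^k$, where $\Pi_k=P-z^kPz^{-k}$ is $\operatorname{sgn}k$ times the projection onto the span of $|k|$ monomials. So $\|[P,z^k]\|_1=|k|$. In the basis of monomials, each diagonal entry of a multiplication operator is the mean of the function. Hence
\[
\tr\big(h[P,z^k]\big)=\tr(z^kh\,\Pi_k)=\frac k{2\pi}\int z^kh\,d\theta=\frac1{2\pi i}\int h\,d(z^k).
\]
Now sum the Fourier series of $g$, using $\sum|k\hat g(k)|<\infty$.
\end{proof}

The functions $f\in L^\infty$ with $QfP\in\cL^1$ form an algebra, since $QfgP=QfPgP+QfQgP$. This algebra contains $H^\infty$ and $C^\infty$. On it, $T_{fg}-T_fT_g=PfQgP\equiv0$. By Lemma~\ref{formal}, $\tau(f,g)$ is therefore a skew-symmetric bimultiplicative pairing on its group of units, which we call $G$.

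\begin{lemma}\label{key}
Let $g$ be smooth and nowhere zero. Let $f\in G$, and suppose that $X=fP+Q$ is invertible on $L^2$. Then
\[
\tau(f,g)=\det\big(1+(f-1)[P,g]X^{-1}g^{-1}\big).
\]
\end{lemma}

\begin{proof}
Since $[P,g]\in\cL^1$, multiplication by $g$ on $L^2=H^2\oplus QL^2$ is a completion of $T_g$. In this decomposition
\[
X=\begin{pmatrix}T_f&0\\QfP&1\end{pmatrix}.
\]
So $T_f$ is invertible and is its own completion, and $T_f\oplus1\equiv X$. Thus
\[
\tau(f,g)=d(X,g)=\det\big(1+[X,g]X^{-1}g^{-1}\big).
\]
Finally, $X=1+(f-1)P$ and $f$ commutes with $g$, so $[X,g]=(f-1)[P,g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Exponentials.} Let $u$ be smooth, and apply Lemma~\ref{key} to $e^{u/N}$. Here $X=1+O(1/N)$ in operator norm, so $X$ is invertible for large $N$. In trace norm,
\[
(e^{u/N}-1)[P,g]X^{-1}g^{-1}=\frac1N\,u[P,g]g^{-1}+O(N^{-2}).
\]
By \eqref{det} and Lemma~\ref{trace} with $h=u/g$,
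\[
\tau(e^u,g)=\tau(e^{u/N},g)^N=\Big(1+\frac1N\cdot\frac1{2\pi i}\int u\,\frac{dg}g+O(N^{-2})\Big)^N.
\]
Letting $N\to\infty$ proves \eqref{exp}.

\emph{The sign.} Complete $T_z$ twice by the bilateral shift. Let $e_j=z^j$ for $j\ge0$, and let $e_j'$ and $e_j''$, for $j<0$, be the monomial bases of two copies of $QL^2$. The first completion $U$ shifts $\dots,e'_{-2},e'_{-1},e_0,e_1,\dots$ forward and fixes each $e_j''$. The second completion $V$ does the same with $e'$ and $e''$ exchanged. Then $UV$ sends $(e'_{-1},e''_{-1})$ to $(e_0,e_1)$, while $VU$ sends it to $(e_1,e_0)$. They agree on all other basis vectors. So $UV(VU)^{-1}$ is a transposition, and
\begin{equation}\label{zz}
\tau(z,z)=-1.
\end{equation}

\emph{Conclusion.} Write $\log f=in\theta+u$ and $\log g=im\theta+v$, where $n,m$ are the winding numbers and $u,v\in C^\infty(S^1)$. Integration by parts gives
\[
\frac1{2\pi}\int_\alpha^{\alpha+2\pi}\theta\,d\log g=\log g(w)+\pi im-\frac1{2\pi}\int v\,d\theta.
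\]
By \eqref{exp} and \eqref{zz}, it follows that
\[
\tau(z,g)=\tau(z,z)^m\,\tau(e^v,z)^{-1}=\exp\Big(\frac1{2\pi i}\int i\theta\,d\log g-\log g(w)\Big).
\]
Hence
\[
\tau(f,g)=\tau(z,g)^n\,\tau(e^u,g)=\exp\Big(\frac1{2\pi i}\int(in\theta+u)\,d\log g-n\log g(w)\Big).
\]
This is the theorem, since $\int d\log f=2\pi in$.
\end{proof}

\section{Tame symbols}

\begin{proof}[Proof of Theorem~\ref{B}]
(a) Both $\tau$ and $c$ are skew-symmetric and bimultiplicative on $\mathcal M\subset G$, so it suffices to compare them on generators. Let $\varphi,\psi$ be units of $H^\infty$, and let $|a|,|b|<1$. The definition of $c$ gives
\[
c(\varphi,\psi)=1,\qquad c(\varphi,z-a)=\varphi(a),\qquad c(z-a,z-b)=-1,
\]
whether or not $a=b$.

First, $T_\varphi$ and $T_\psi$ are commuting invertible operators, so $\tau(\varphi,\psi)=1$.

Second, apply Lemma~\ref{key} to $\varphi$ and $z-a$. The commutator $[P,z-a]=\Pi_1z$ sends $\xi$ to the constant $\hat\xi(-1)=\frac1{2\pi i}\int\xi\,dz$. The operator $X^{-1}=T_\varphi^{-1}\oplus1$ does not change this Fourier coefficient. So the perturbation of the identity in Lemma~\ref{key} is
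\[
\xi\longmapsto(\varphi-1)\cdot\frac1{2\pi i}\int\frac{\xi\,dz}{z-a}.
\]
It has rank at most one, and Cauchy's formula gives
\[
\tau(\varphi,z-a)=1+\frac1{2\pi i}\int\frac{\varphi-1}{z-a}\,dz=\varphi(a).
\]

Third, \eqref{exp} gives
\[
\tau(1-a/z,\,z-b)=\exp\frac1{2\pi i}\int\frac{\log(1-a/z)}{z-b}\,dz=1,
\]
because, with the principal logarithm, the integrand is holomorphic on $|z|\ge1$ and is $O(z^{-2})$ at infinity. So $\tau(z-a,z-b)$ is independent of $a$, and by skew-symmetry also of $b$. It equals $-1$ by \eqref{zz}.

(b) Such factorizations exist, since $z^ne^u=z^n\cdot e^{Pu}\cdot e^{Qu}$. For any choice of them, bimultiplicativity and skew-symmetry give
\[
\tau(f,g)=\tau(f_0f_1,g_0g_1)\cdot\frac{\tau(f_2,g_0)}{\tau(g_2,f_0)}\cdot\frac{\tau(f_1,g_2)}{\tau(g_1,f_2)}\cdot\tau(f_2,g_2).
\]
Part (a) evaluates the first factor. By (a) and the adjoint rule of Lemma~\ref{formal},
\[
\tau(f_2,g_0)=\overline{c(\bar g_0,\bar f_2)},\qquad
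\tau(g_2,f_0)=\overline{c(\bar f_0,\bar g_2)},\qquad
\tau(f_2,g_2)=\overline{c(\bar g_2,\bar f_2)}=1.
\]
Finally, $f_1$ and $g_1$ have winding number zero, so \eqref{exp} evaluates $\tau(f_1,g_2)$ and $\tau(g_1,f_2)$.
\end{proof}

\section{Functional calculus}

This section proves Theorem~\ref{C} and is independent of the preceding ones. Let $J\colon PH\to H$ be the inclusion, and put $T=T_\phi=J^*\phi J$ and $D(f)=J^*f(\phi)J-f(T)$. The off-diagonal blocks
\[
B=J^*\phi-TJ^*=J^*\phi(1-P),\qquad C=\phi J-JT=(1-P)\phi J
\]
lie in $\cL^{2p}$. Put $\kappa=\|B\|_{2p}\|C\|_{2p}$. Assume first that $p\ge1$.

\subsection*{Holomorphic functions}
Let $R=(\lambda-\phi)^{-1}$ and $r=(\lambda-T)^{-1}$. The definitions of $B$ and $C$ give $J^*R-rJ^*=rBR$ and $RJ-Jr=RCr$. Since $BJ=0$, we obtain the Schur complement identity
\[
J^*RJ-r=rBRJ=rBRCr.
\]
Let $\Gamma$ be a contour surrounding $\Sigma$ in the domain of $f$. Then
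\begin{equation}\label{cauchy}
D(f)=\frac1{2\pi i}\int_\Gamma f(\lambda)\,rBRCr\,d\lambda.
\end{equation}
By H\"older's inequality the integrand is continuous in $\cL^p$, which proves (a). If $M$ bounds $\|R\|$ and $\|r\|$ on $\Gamma$, then also
\begin{equation}\label{bound}
\|D(f)\|_p\le\kappa M^3\operatorname{length}(\Gamma)\max_\Gamma|f|.
\end{equation}

\subsection*{Smooth functions}
Rescale so that $\|\phi\|\le1$. After cutting off and periodizing, $f(x)=\sum a_ne^{inx}$ on $[-1,1]$, with $a_n$ rapidly decreasing. Apply \eqref{bound} to $e^{in\lambda}$, taking for $\Gamma$ the curve at distance $1/(1+|n|)$ from $[-1,1]$. Its length is at most $4+2\pi$, and $|e^{in\lambda}|\le e$ on it. Since $\phi$ and $T$ are self-adjoint, we may take $M=1+|n|$. Thus
\[
\|D(e^{inx})\|_p=O\big((1+|n|)^3\big).
\]
The series $\sum a_nD(e^{inx})$ therefore converges in $\cL^p$. It converges to $D(f)$ in operator norm, so (b) follows.

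\subsection*{The range $0<p<1$}
Here H\"older's inequality still holds, $\|\cdot\|_p^p$ is subadditive, and $\cL^p$ is complete \cite{Mc}. Cut $\Gamma$ into finitely many arcs of length at most $1/(2M)$. On an arc through $\lambda_0$, substitute into \eqref{cauchy} the Neumann series
\[
R(\lambda)=\sum_{k\ge0}(\lambda_0-\lambda)^kR(\lambda_0)^{k+1}
\]
and the same series for both factors $r$. The integral over the arc becomes a triple series of scalar multiples of $r(\lambda_0)^{j+1}BR(\lambda_0)^{k+1}Cr(\lambda_0)^{l+1}$. Its $(j,k,l)$ term has quasi-norm at most $2^{-j-k-l}\kappa M^2\max_\Gamma|f|$. The $p$th powers of these bounds are summable, which proves (a).

For $e^{in\lambda}$ we need $O(1+|n|)$ arcs, so $\|D(e^{inx})\|_p=O((1+|n|)^{2+1/p})$. Hence $\sum\|a_nD(e^{inx})\|_p^p<\infty$, which proves (b).

\subsection*{The circle}
The $k$th diagonal of the matrix of $[P,\phi]$ consists of $|k|$ entries $\pm\hat\phi(k)$ and zeros. So $\|[P,\phi]\|_2^2=\sum|k||\hat\phi(k)|^2<\infty$, and the above applies with $p=1$. It remains to identify $\Sigma$, using two known facts whose proofs we recall.

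First, $\sigma(\phi)\subset\sigma(T_\phi)$ (Hartman and Wintner). Indeed, for a trigonometric polynomial $\xi$ we have $\|(T_\phi-\lambda)z^n\xi\|\to\|(\phi-\lambda)\xi\|$ as $n\to\infty$. So if $T_\phi-\lambda$ is invertible, the normal operator $\phi-\lambda$ is bounded below and hence invertible. Thus $\Sigma=\sigma(T_\phi)$.

Second, for real $\phi$ we have $\Sigma\subset[\operatorname{ess\,inf}\phi,\operatorname{ess\,sup}\phi]$, and this interval is the essential range. Suppose instead that the essential range has a gap $(s,s+\delta)$. Let $\chi$ be the nonconstant indicator function of $\{\phi>s\}$, and let a subscript $t$ denote rotation by $t$. Then, as $t\to0$,
\[
\|\chi_t-\chi\|_{L^1}\le\delta^{-2}\|\phi_t-\phi\|_{L^2}^2=\delta^{-2}\sum_k|e^{ikt}-1|^2|\hat\phi(k)|^2=o(t),
\]
by dominated convergence, since $|e^{ikt}-1|^2\le2|kt|$. For each fixed $t$ it follows that $\|\chi_t-\chi\|_{L^1}\le N\|\chi_{t/N}-\chi\|_{L^1}\to0$. So $\chi$ is constant, a contradiction. This completes the proof of Theorem~\ref{C}. \qed

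\begin{thebibliography}{99}

\bibitem{B} L.~G. Brown, \emph{Operator algebras and algebraic $K$-theory}, Bull. Amer. Math. Soc. \textbf{81} (1975).

\bibitem{CP} R.~Carey and J.~Pincus, \emph{Joint torsion of Toeplitz operators with $H^\infty$ symbols}, Integral Equations Operator Theory \textbf{33} (1999).

\bibitem{HK} E.~Ha and V.~Kasatkin, \emph{Fredholm modules and the Beilinson--Bloch regulator}, arXiv:1509.02864.

\bibitem{HH} J.~W. Helton and R.~Howe, \emph{Integral operators: commutators, traces, index and homology}, in Lecture Notes in Math. \textbf{345}, Springer, 1973.

\bibitem{Mc} C.~A. McCarthy, \emph{$c_p$}, Israel J. Math. \textbf{5} (1967).

\bibitem{M} J.~Migler, \emph{Functional calculus and joint torsion of pairs of almost commuting operators}, arXiv:1409.6289.

\bibitem{M0} J.~Migler, \emph{Joint torsion equals the determinant invariant}, arXiv:1403.4882.

\bibitem{Pa} E.~Park, \emph{The tame symbol and determinants of Toeplitz operators}, arXiv:0905.4510.

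\bibitem{Pe} V.~V. Peller, \emph{When is a function of a Toeplitz operator close to a Toeplitz operator?}, in Oper. Theory Adv. Appl. \textbf{42}, Birkh\"auser, 1989.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{So} A.~V. Sobolev, \emph{Quasi-classical asymptotics for pseudo-differential operators with discontinuous symbols: Widom's conjecture}, arXiv:1004.2576.

\bibitem{T} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968).

\bibitem{W} H.~Widom, \emph{On a class of integral operators with discontinuous symbol}, in Oper. Theory Adv. Appl. \textbf{4}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
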